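# Hyperelliptic curves with good reduction outside a varying set of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a number field $K$ and a finite set $S$ of places. Consider the hyperelliptic curves of genus $g$ with $K$-rational Weierstrass points which have potentially good reduction outside $S$ and $k$ further primes, these primes being arbitrary and depending on the curve. We prove that there are finitely many such curves, up to geometric isomorphism, once $g\ge (k+1)(k+2)$. This was known only for $k\le 1$. For larger $g$, Baker's method makes the result effective. We also show, unconditionally, that finiteness fails for $k=2g$ and a suitable $S$.

## 1. Introduction

Finiteness theorems of Shafarevich type concern curves whose bad primes lie in a set given in advance. Much less is known when only the *number* of bad primes is prescribed, because the underlying unit equations then take place in infinitely many different groups.

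Runge's method, extended to higher dimensions by Levin [Lev08], allows the bad places to vary but requires their total number to be small. Box and Le Fourn [BLF20] used it to show that no genus 2 curve over $\mathbb Q$ with rational Weierstrass points has potentially good reduction outside a single prime. In large genus there is an obstacle, observed by Visser [Vis22]: if the Weierstrass points are $K$-rational, then every odd prime of norm at most $2g$ is bad. We write $\pi_{K,\mathrm{odd}}(2g)$ for the number of these primes.

Visser asked how many more primes are needed to obtain infinitely many curves. Let $c_K(g)$ be the least $c$ such that infinitely many $\overline K$-isomorphism classes of hyperelliptic curves of genus $g$ with $K$-rational Weierstrass points have potentially good reduction outside $c$ primes. He proved
$$\pi_{K,\mathrm{odd}}(2g)+2\le c_K(g)\le \Big(\frac{2}{\log 2}+o(1)\Big)[K:\mathbb Q]\,g\log g .$$
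His lower bound comes from a case analysis for one varying prime, and he left open the extension to an arbitrary number of them. He obtained a linear upper bound, $2g-1+[K:\mathbb Q]\pi(2g)$, under the Hardy–Littlewood conjecture for $K$. We treat any number of varying primes, and we prove a linear upper bound without any conjecture.

For $g\ge2$, $k\ge 0$ and a finite set $S$ of places of $K$, let $\mathcal H(K,S,g,k)$ be the set of $\overline K$-isomorphism classes of hyperelliptic curves $C/K$ of genus $g$ such that

- all Weierstrass points of $C$ are $K$-rational, and
- $C$ has potentially good reduction at all but at most $k$ primes outside $S$.

**Theorem 1.** *Let $K$ be a number field and $S$ a finite set of places of $K$.*

*(a) If $g\ge (k+1)(k+2)$, then $\mathcal H(K,S,g,k)$ is finite.*

*(b) For all $g\ge 2$ and $k\ge1$, the Zariski closure of $\mathcal H(K,S,g,k)$ in the moduli space of hyperelliptic curves has dimension at most $2k-1$. In particular, this set is not dense when $k<g$.*

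The conditions on $g$ and $k$ depend neither on $K$ nor on $S$. The proof combines a Runge-type argument at the varying primes with Laurent's theorem at the places of $S$, so it is ineffective. Baker's method gives an effective statement in a smaller range.

**Theorem 2.** *Assume $g\ge 2^{16k+16}$. For every curve in $\mathcal H(K,S,g,k)$, the Weil heights of the cross-ratios of its branch points are bounded by an effectively computable constant depending only on $K$, $S$ and $g$.*

Some restriction on $k$ is necessary.

**Theorem 3.** *If $S$ contains the primes dividing $(2g-1)!$, then $\mathcal H(K,S,g,2g)$ is infinite.*

**Corollary 4.** *For every number field $K$ and every $g\ge2$,*
$$\pi_{K,\mathrm{odd}}(2g)+\sqrt g-\tfrac32<c_K(g)\le 2g+[K:\mathbb Q]\,\pi(2g).$$

*Remark 5.* Visser suggests, on heuristic grounds, the lower bound $\pi_{K,\mathrm{odd}}(2g)+g$. Theorem 1(b) gives exactly this bound for Zariski dense sets of curves. We do not prove it for arbitrary infinite sets, and the order of magnitude of $c_K(g)$ remains open. Remark 11 explains why our argument stops at $\sqrt g$. For $k=1$, Visser's result also covers the genera $2\le g\le5$, which Theorem 1(a) does not.

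The main geometric input is that a $d$-dimensional family of $n$ points on the projective line has at least about $d\sqrt{n/2}$ multiplicatively independent cross-ratios (Proposition 10). The factor $d$ is essential, since each varying prime can account for $d$ of them.

Section 2 translates the problem to the moduli space $M_{0,n}$ and proves an inequality for trees that both methods use. Section 3 proves Theorem 1, and Section 4 proves Theorem 2. Section 5 contains the construction for Theorem 3 and the proof of Corollary 4.

## 2. Setup on the moduli space of points on a line

### 2.1. The variety $M_{0,n}$ and its cross-ratios

Let $n\ge4$ and $[n]=\{1,\dots,n\}$. The variety $M_{0,n}$ parametrises $n$-tuples $x=(x_1,\dots,x_n)$ of distinct points of $\mathbb P^1$ up to $\mathrm{PGL}_2$. Let $Q$ be the set of quadruples of distinct elements of $[n]$. For $(i,j,s,t)\in Q$, put
$$[i,j;s,t]=\frac{(x_i-x_s)(x_j-x_t)}{(x_i-x_t)(x_j-x_s)}.$$
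These functions embed $M_{0,n}$ in the torus $\mathbb G_m^Q$. They satisfy
$$[i,j;s,t]+[i,s;j,t]=1,\qquad \frac{[i,j;s,t]}{[i,j;s,t']}=[i,j;t',t]. \tag{1}$$

Let $Y\subset\mathbb G_m^Q$ be a geometrically irreducible, locally closed subvariety. Its *rank* $r(Y)$ is the rank of the subgroup of $\overline K(Y)^*/\overline K^*$ generated by the coordinates. Equivalently, it is the least dimension of a translate of an algebraic subgroup containing $Y$.

Normalise three of the points of $M_{0,d+3}$ to $0,1,\infty$. The cross-ratios then generate, up to sign, the same group as the functions $x_i$, $x_i-1$ and $x_i-x_j$ of the $d$ remaining coordinates. Hence
$$r(M_{0,d+3})=\frac{d(d+3)}2. \tag{2}$$

### 2.2. Reduction and integrality

A hyperelliptic curve $C/K$ of genus $g$ with rational Weierstrass points gives, after ordering its branch points, a point of $M_{0,n}(K)$ with $n=2g+2$. The map from $M_{0,n}$ to the moduli space of hyperelliptic curves is the quotient by the symmetric group.

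At an odd prime $\mathfrak p$, the curve $C$ has potentially good reduction if and only if all the cross-ratios are $\mathfrak p$-adic units; see [DDMM23] or [Vis22, Section 2].

Enlarging $S$ only strengthens Theorems 1 and 2, so we assume that $S$ contains the archimedean places and those above 2. It then suffices to study the set
$$\Sigma=\bigcup_{|T|\le k}\Big\{x\in M_{0,n}(K)\ :\ \text{all cross-ratios of } x \text{ lie in }\mathcal O_{K,S\cup T}^*\Big\},$$
where $T$ runs through the sets of at most $k$ primes outside $S$.

### 2.3. The tree attached to a place

A *split* is an unordered partition $\{B,B^c\}$ of $[n]$ into two parts of size at least 2. We always name it by a part $B$ with $|B|\le n/2$. Two distinct splits are *compatible* if these parts are nested or disjoint. Splits index the boundary divisors of $\overline M_{0,n}$, and compatibility means that the two divisors meet.

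To a split we attach the vector $e_B\in\mathbb Z^Q$ given by
$$e_B(i,j,s,t)=\big(\mathbf 1_B(i)-\mathbf 1_B(j)\big)\big(\mathbf 1_B(s)-\mathbf 1_B(t)\big).$$
It does not change when $B$ is replaced by $B^c$.

**Definition 6.** A *tree* $\tau$ is a possibly empty set of pairwise compatible splits $B$, each with a *length* $\ell_B>0$. Its *vector* is $w(\tau)=\sum_{B\in\tau}\ell_Be_B\in\mathbb R^Q$.

**Lemma 7.** *Let $F$ be a field of characteristic 0 with an absolute value, and let $x\in M_{0,n}(F)$. There is a tree $\tau$ such that, for all $(i,j,s,t)\in Q$,*
$$\Big|\log\big|[i,j;s,t]\big|+w(\tau)(i,j,s,t)\Big|\le 2\log n,$$
*and the left side is $0$ if the absolute value is non-archimedean. Moreover, if $B\in\tau$, $i,j\in B$ and $s,t\notin B$, then*
$$\big|[i,j;s,t]-1\big|\le n^2e^{-\ell_B}. \tag{3}$$

*Proof.* We may assume that all $x_i$ lie in $F$. Let $\delta(i,j)$ be the minimum, over all chains from $x_i$ to $x_j$ through points of the configuration, of the length of the longest step. This is an ultrametric with
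$$|x_i-x_j|/n\le\delta(i,j)\le|x_i-x_j|,$$
and $\delta(i,j)=|x_i-x_j|$ in the non-archimedean case.

The balls of $\delta$ are nested or disjoint. For a ball $B\ne[n]$ with at least two elements, let $B^+$ be the smallest ball strictly containing it, and put $\ell_B=\log(\operatorname{diam}B^+/\operatorname{diam}B)$. For $i\neq j$ we have
$$-\log\delta(i,j)=-\log\operatorname{diam}[n]+\sum_B\ell_B\mathbf 1_B(i)\mathbf 1_B(j).$$
Substituting in the cross-ratio gives the first assertion with the vector $\sum_B \ell_Be_B$. To obtain a tree, discard the balls of size $n-1$, for which $e_B=0$, and merge complementary balls by adding their lengths.

For (3), note that $e_B(i,s,j,t)=1$. A split $B'$ with $e_{B'}(i,s,j,t)=-1$ separates $\{i,t\}$ from $\{j,s\}$, so it is not compatible with $B$. Thus $w(\tau)(i,s,j,t)\ge\ell_B$, and we conclude by (1). $\square$

### 2.4. Families of trees with zero sum

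The product formula leads to trees whose vectors add up to zero. The next lemma says that this requires many trees. Its proof bounds a quadratic and a linear statistic of each tree. This scheme comes from the machine-found proof, made public in September 2026, of a quadratic bound in the Erdős–Turán problem on prime factors of sums; see the account and extension by Lu [Lu26].

**Lemma 8.** *Let $\tau_1,\dots,\tau_m$ be trees and assume $n>2m(m-1)$. If $\sum_v w(\tau_v)=0$, then all the trees are empty. More generally,*
$$\sum_{v}\sum_{B\in\tau_v}\ell_B\le c(n,m)\,\Big\|\sum_v w(\tau_v)\Big\|_\infty$$
*for an effectively computable constant $c(n,m)$.*

*Proof.* Suppose that the vectors add up to zero and that some tree is non-empty. Below, $\sum_B$ runs over the splits of all the trees, with multiplicity. Put
$$\mu_a=\sum_B\ell_B|B|^a\quad(a=0,1,2),\qquad D(i,j)=\sum_B\ell_B\big(\mathbf 1_B(i)-\mathbf 1_B(j)\big)^2 .$$
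For $(i,j,s,t)\in Q$, we have
$$D(i,t)+D(j,s)-D(i,s)-D(j,t)=2\sum_B\ell_Be_B(i,j,s,t)=0.$$
Hence $\lambda_i=\frac12\big(D(i,j)+D(i,s)-D(j,s)\big)$ does not depend on the choice of distinct $j,s\ne i$, and
$$D(i,j)=\lambda_i+\lambda_j\qquad(i\ne j). \tag{4}$$
Let $\Lambda=\sum_i\lambda_i$. Summing (4) over all pairs gives $n\mu_1-\mu_2=(n-1)\Lambda$, that is,
$$\mu_1-\Lambda=\frac{\mu_2-\mu_1}{n-1}>0. \tag{5}$$

*The quadratic bound.* Let $f:[n]\to\mathbb C$ have sum zero. Computing $\sum_{i,j}D(i,j)f(i)\overline{f(j)}$ from the definition of $D$ and from (4), we get
$$\sum_B\ell_B\Big|\sum_{i\in B}f(i)\Big|^2=\sum_i\lambda_i|f(i)|^2. \tag{6}$$

Fix $v$. The maximal sets $B\in\tau_v$ and the remaining singletons partition $[n]$ into blocks of size at most $n/2$. These sizes are therefore the side lengths of a closed, possibly degenerate, plane polygon. So there is a function $f$ of sum zero and of modulus 1 which is constant on each block. For this $f$, equation (6) gives $\sum_{B\in\tau_v}\ell_B|B|^2\le\Lambda$. Summing over $v$ and using (5),
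$$\mu_2\le m\Lambda<m\mu_1. \tag{7}$$

*The linear bound.* Fix $v$ again. Order $[n]$ so that every $B\in\tau_v$ is an interval, and let $\sigma$ be the corresponding $n$-cycle. By (4), $\sum_iD(i,\sigma i)=2\Lambda$. A split of $\tau_v$ contributes $2\ell_B$ to this sum, and any other split contributes at most $2\ell_B|B|$. Therefore
$$\sum_{B\in\tau_v}\ell_B(|B|-1)\le\mu_1-\Lambda .$$
Sum over $v$. Since $|B|\ge2$, equations (5) and (7) give
$$\frac{\mu_1}2\le\mu_1-\mu_0\le \frac{m(\mu_2-\mu_1)}{n-1}<\frac{m(m-1)}{n-1}\,\mu_1 .$$
Thus $n\le2m(m-1)$, a contradiction.

For the last assertion, there are finitely many choices for the sets of splits of the $m$ trees. For each choice, $\|\sum_B\ell_Be_B\|_\infty$ is a rational piecewise linear function on the simplex $\{\ell_B\ge0,\ \mu_0=1\}$. We have just shown that it does not vanish there, so its minimum is positive and computable. $\square$

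## 3. Runge's method combined with Laurent's theorem

We bound the rank of a component of the Zariski closure of $\Sigma$ from above by arithmetic, and from below by geometry.

### 3.1. Estimates on the rank

As in Runge's method [Lev08], we look for functions which are unaffected by the varying primes. The fixed places are then handled by Laurent's theorem [Lau84]: the Zariski closure of any subset of a finitely generated subgroup of $\mathbb G_m^N(\mathbb C)$ is a finite union of translates of algebraic subgroups.

**Proposition 9.** *Let $Y\subset M_{0,n}$ be a geometrically irreducible closed subvariety over $K$, of dimension $d$, in which $Y\cap\Sigma$ is Zariski dense. Then $r(Y)\le(k+1)d$.*

*Proof.* For each $J\subset Q$ of size $d+1$, choose a non-zero polynomial $F_J$ over $K$, in the coordinates indexed by $J$, which vanishes on $Y$. Let $S'\supset S$ be a finite set of places such that all non-zero coefficients of all $F_J$ are $S'$-units.

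Let $x\in Y(K)$ and $\mathfrak p\notin S'$, and let $\operatorname{ord}_{\mathfrak p}(x)\in\mathbb Z^Q$ be the vector of valuations of the coordinates of $x$. Since $F_J(x)=0$, two distinct monomials of $F_J$ have the same valuation at $x$. So, for every $J$, the vector $\operatorname{ord}_{\mathfrak p}(x)$ satisfies a non-trivial integral linear relation supported on $J$, taken from a finite list.

A subspace of $\mathbb Q^Q$ satisfying such a relation for every $J$ has dimension at most $d$, because a larger subspace surjects onto some $\mathbb Q^J$. Hence $\operatorname{ord}_{\mathfrak p}(x)$ lies in one of finitely many rational subspaces of dimension at most $d$, and this finite family depends only on $Y$.

For $x\in\Sigma$, at most $k$ of these vectors are non-zero. As $Y$ is irreducible, there are a Zariski dense subset $\Sigma'\subset Y\cap\Sigma$ and a single rational subspace $V$ of dimension at most $kd$ such that
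$$\operatorname{ord}_{\mathfrak p}(x)\in V\qquad\text{for all }x\in\Sigma',\ \mathfrak p\notin S'.$$

Let $\varphi:\mathbb G_m^Q\to\mathbb G_m^N$ be the homomorphism given by a basis of the lattice $V^\perp\cap\mathbb Z^Q$. Its kernel has dimension $\dim V\le kd$, and $\varphi(\Sigma')\subset(\mathcal O_{K,S'}^*)^N$. By Laurent's theorem, the closure of $\varphi(Y)$ is a translate of an algebraic subgroup, of dimension at most $d$. Its inverse image contains $Y$ and is a translate of an algebraic subgroup of dimension at most $d+kd$. $\square$

**Proposition 10.** *Let $m\ge1$ and $n>2m(m-1)$. Every geometrically irreducible subvariety $Y\subset M_{0,n}$ satisfies $r(Y)\ge m\dim Y$.*

*Proof.* We work over $\overline K$. Suppose that $r(Y)<m\dim Y$. Multiplication in the torus defines a morphism
$$Y^m\longrightarrow\mathbb G_m^Q,\qquad (y_1,\dots,y_m)\longmapsto y_1\cdots y_m .$$
Its image lies in a translate of a subgroup of dimension $r(Y)$, so one of its fibres contains an irreducible curve $Z$.

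The generic point of $Z$ gives points $y_1,\dots,y_m\in M_{0,n}(\overline K(Z))$ whose product is constant. At least one cross-ratio of one $y_v$ is non-constant. Choose a place of the function field $\overline K(Z)$ at which this cross-ratio vanishes.

By Lemma 7, the valuation vectors of $y_1,\dots,y_m$ at this place are the vectors of $m$ trees. They are not all zero, and their sum is zero because the product is constant. This contradicts Lemma 8. $\square$

*Remark 11.* The $q+1$ parallel classes of lines in $\mathbb F_q^2$ give $q+1$ trees on $q^2$ points whose vectors add up to zero. So Lemma 8 is sharp up to a factor of about 2. In characteristic $p$ these trees come from the one-parameter family of points $at+b$, with $a,b\in\mathbb F_q$, which has rank $q$. Improving the exponent in Proposition 10 would therefore require an argument specific to characteristic 0.

### 3.2. Proof of Theorem 1

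Let $n=2g+2$, and let $Y$ be an irreducible component of the Zariski closure of $\Sigma$ in $M_{0,n}$, of dimension $d\ge1$. Its $K$-points are dense, so it is geometrically irreducible. Proposition 9 gives $r(Y)\le(k+1)d$.

(a) If $g\ge(k+1)(k+2)$, then $n>2(k+2)(k+1)$. Proposition 10 with $m=k+2$ gives $r(Y)\ge(k+2)d$, a contradiction. So no such $Y$ exists, and $\Sigma$ is finite.

(b) Normalise three points to $0,1,\infty$. Among the remaining coordinates, $d$ are algebraically independent on $Y$. Forgetting the others gives a dominant map $Y\to M_{0,d+3}$. By (2),
$$\frac{d(d+3)}2\le r(Y)\le(k+1)d,$$
so $d\le2k-1$. The moduli space of hyperelliptic curves has dimension $2g-1$, which gives the last assertion. $\square$

## 4. Baker's method and cross-ratios blown down to 1

Levin's version of Baker's method [Lev14] uses units which take the value 1 at points of the boundary. Box and Le Fourn [BLF20] showed that one gains by using units which send a positive-dimensional boundary cycle to 1. On $M_{0,n}$, inequality (3) provides such units for every boundary divisor. We multiply them together so as to eliminate the varying primes.

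Throughout this section, $g\ge2^{16k+16}$ and $n=2g+2$. Fix $x\in\Sigma$, with a corresponding set $T$ of at most $k$ primes. Let $H$ be the maximum of 3 and of the logarithmic Weil heights of the cross-ratios of $x$. For $v\in S\cup T$, let $\tau_v$ be the tree of Lemma 7 for the absolute value $|\cdot|_v$ extending the usual one on $\mathbb Q$. All implied constants are effectively computable and depend only on $K$, $S$ and $g$.

For a split $B$, let $\Gamma_B\subset K^*$ be the group generated by the values at $x$ of the cross-ratios $[i,j;s,t]$ with $i,j\in B$ and $s,t\notin B$. We call $B$ *exceptional* if $\Gamma_B$ has rank at most $k$.

### 4.1. Linear forms in logarithms outside the exceptional splits

We use the following standard consequence of the archimedean and $p$-adic estimates for linear forms in logarithms [Bug18, Theorems 2.2 and 2.10]. For $v\in S$ and $\gamma\in\mathcal O_{K,S}^*$ with $\gamma\ne1$,
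$$-\log|\gamma-1|_v\ll\log\big(2+h(\gamma)\big). \tag{8}$$
It follows by writing $\gamma$ in terms of fixed generators of $\mathcal O_{K,S}^*$, with exponents $\ll 1+h(\gamma)$.

**Lemma 12.** *If $v\in S$ and $B\in\tau_v$ is not exceptional, then $\ell_B\ll\log H$.*

*Proof.* Choose multiplicatively independent elements $\gamma_0,\dots,\gamma_k$ among the given generators of $\Gamma_B$. We have $|\operatorname{ord}_{\mathfrak p}\gamma_i|\ll H$ for every prime $\mathfrak p$, uniformly in $\mathfrak p$. The system
$$\sum_{i=0}^k a_i\operatorname{ord}_{\mathfrak p}\gamma_i=0\qquad(\mathfrak p\in T)$$
has at most $k$ equations. By Cramer's rule, it has a non-zero integral solution with $A=\sum_i|a_i|\ll H^k$. Then $\gamma=\prod_i\gamma_i^{a_i}$ is an $S$-unit different from 1, and $h(\gamma)\ll H^{k+1}$.

Put $\varepsilon=n^2e^{-\ell_B}$. If $\varepsilon>1/(4A)$, the lemma holds. Otherwise (3) gives $|\gamma_i^{\pm1}-1|_v\le2\varepsilon$, and so
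$$|\gamma-1|_v\le(1+2\varepsilon)^A-1\le4A\varepsilon .$$
Comparing with (8) gives $\ell_B\ll\log H$. $\square$

### 4.2. Describing the exceptional splits

Beukers and Schlickewei [BS96] proved that the equation $u+u'=1$ has at most $2^{8r+8}$ solutions $(u,u')$ in a finitely generated subgroup of $(\mathbb C^*)^2$ of rank $r$.

**Lemma 13.** *Every exceptional split has $|B|=2$, and distinct exceptional splits are disjoint. In particular, the exceptional splits are pairwise compatible.*

*Proof.* Suppose not. Then there are distinct $i,j,j'\in[n]$ and exceptional splits $B\supset\{i,j\}$ and $B'\supset\{i,j'\}$, where either $B=B'$ or $|B|=|B'|=2$. In both cases the set $L=[n]\setminus(B\cup B')$ has at least $g+1$ elements.

For $t\in L$, put
$$P_t=\big([i,j;j',t],\,[i,j';j,t]\big).$$
By (1), the two coordinates of $P_t$ add up to 1. The $P_t$ are distinct because the $x_t$ are. Fix $t_0\in L$. By (1) again, for $t\ne t_0$,
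$$P_t/P_{t_0}=\big([i,j;t_0,t],\,[i,j';t_0,t]\big)\in\Gamma_B\times\Gamma_{B'} .$$
Hence the $P_t$ generate a group of rank at most $2k+1$. It follows that $g+1\le|L|\le2^{16k+16}$, contrary to our assumption on $g$. $\square$

### 4.3. Proof of Theorem 2

Let $n_v$ be the local degree of $K$ at $v$. The product formula and Lemma 7 give
$$\Big\|\sum_{v\in S\cup T}n_v\,w(\tau_v)\Big\|_\infty\ll1 .$$

Collect the exceptional splits of all the trees $\tau_v$ with $v\in S$, multiply their lengths by $n_v$, and add the lengths of equal splits. By Lemma 13, the result is a single tree $\tau_*$, however large $S$ is. By Lemma 12, the other splits at the places of $S$ have length $\ll\log H$. Therefore
$$\Big\|w(\tau_*)+\sum_{v\in T}n_v\,w(\tau_v)\Big\|_\infty\ll\log H .$$

This sum involves at most $k+1$ trees, and $n>2k(k+1)$. By Lemma 8, all their lengths are $\ll\log H$. Thus every split of every $\tau_v$, for $v\in S\cup T$, has length $\ll\log H$.

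By Lemma 7, each cross-ratio $\gamma$ of $x$ satisfies $\big|\log|\gamma|_v\big|\ll\log H$ for $v\in S\cup T$, and it is a unit elsewhere. Hence $H\ll\log H$, which bounds $H$ effectively. $\square$

## 5. Infinite families with few bad primes

We use a symmetric configuration of the kind considered in [Vis22, Section 4], but we give its parameter a denominator. This costs one more bad prime. In exchange, the prime tuples conjecture is replaced by a statement on linear forms in two variables, which is a theorem.

Let $\psi_1,\dots,\psi_t$ be pairwise non-proportional linear forms in two variables with coefficients in $\mathcal O_K$. Assume that for every prime $\mathfrak p$, some $(a,b)\in\mathcal O_K^2$ satisfies $\psi_i(a,b)\notin\mathfrak p$ for all $i$. Consider the pairs $(a,b)$ whose coordinates in a fixed integral basis are at most $X$ in absolute value. For large $X$, the number of these pairs for which every $\psi_i(a,b)$ generates a power of a non-zero prime ideal is
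$$\gg X^{2[K:\mathbb Q]}/(\log X)^t. \tag{9}$$
For $K=\mathbb Q$, this follows from the theorem of Green, Tao and Ziegler [GT10, GT12, GTZ12]. For general $K$, it follows from its extension by Kai [Kai23].

**Proof of Theorem 3.** Let $N=(2g-1)!$, and consider the $2g$ forms
$$b,\qquad a-jNb\quad(|j|\le g-1).$$
The local condition holds: take $(a,b)=(1,1)$ if $\mathfrak p\mid N$, and $(a,b)=(gN,1)$ otherwise. Each value of $a/b$ comes from $O(X^{[K:\mathbb Q]})$ pairs, so the pairs counted in (9) give infinitely many values of $z=a/(Nb)$.

For such a pair, consider the genus $g$ curve
$$C_z:\quad y^2=(x^2-z^2)\prod_{|j|\le g-1}(x-j).$$
Its Weierstrass points are $K$-rational. Let $\mathfrak p$ be a prime dividing neither $N$ nor the value of any of the $2g$ forms. Then $\mathfrak p$ is odd, and the $2g+1$ roots are $\mathfrak p$-integral and distinct modulo $\mathfrak p$. So $C_z$ has good reduction at $\mathfrak p$, and its class lies in $\mathcal H(K,S,g,2g)$.

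Finally, $z$ is a cross-ratio of the branch points $z,1,0,\infty$. Each $\overline K$-isomorphism class therefore arises from finitely many values of $z$. $\square$

**Proof of Corollary 4.** At most $[K:\mathbb Q]\pi(2g)$ primes of $K$ divide $(2g-1)!$, so the upper bound follows from Theorem 3.

For the lower bound, let $S$ be the set of odd primes of norm at most $2g$. At an odd prime of potentially good reduction, the branch points, normalised to include $0,1,\infty$, reduce to $2g+2$ distinct rational points of the projective line. So every prime of $S$ is bad for every curve under consideration.

Let $j\ge1$ be the largest integer with $j(j+1)\le g$. Then $j>\sqrt g-\frac32$. A curve with at most $|S|+j-1$ bad primes lies in $\mathcal H(K,S,g,j-1)$, which is finite by Theorem 1(a). Hence $c_K(g)\ge\pi_{K,\mathrm{odd}}(2g)+j$. $\square$
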